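\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\let\epsilon\varepsilon

\newcommand{\SH}{\mathcal{S}}
\newcommand{\INSERT}{\textsc{insert}}
\newcommand{\MELD}{\textsc{meld}}
\newcommand{\FINDMIN}{\textsc{find-min}}
\newcommand{\DELETE}{\textsc{delete}}
\newcommand{\EXTRACTMIN}{\textsc{extract-min}}
\newcommand{\MAKEHEAP}{\textsc{make-heap}}
\newcommand{\REPAIR}{\textsc{repair}}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\debt}{debt}
\DeclareMathOperator{\cost}{cost}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Strict Soft Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
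    The \emph{soft heap} of Chazelle~\cite{Chazelle00} is a meldable priority queue that gains speed by \emph{corrupting} items, i.e.\ by raising their keys irrevocably. In the known implementations, including the soft sequence heaps of Brodal~\cite{Brodal21}, the operations take amortized $O(\lg\frac{1}{\epsilon})$ time and up to $\epsilon N$ items are corrupted, where $N$ counts all insertions ever performed. This guarantee says nothing once most of the items have been extracted.

    In this paper we give a soft heap where at most $\epsilon n$ of the $n$ items \emph{currently} in the heap are corrupted, after any sequence of insert, meld and extract-min operations. No key is ever lowered. Insert, meld and find-min take $O(1)$ time and extract-min takes $O(\lg\frac{1}{\epsilon})$ time, all in the worst case. Arbitrary items can be deleted in worst-case $O(\lg\frac{1}{\epsilon})$ time, and after $d$ such deletions at most $\epsilon(n+d)\leq\epsilon N$ items are corrupted. The time bounds are optimal, and a term linear in $d$ is unavoidable. Corruptions only occur when an item is removed, and they are reported to the user.
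\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Chazelle's \emph{soft heap}~\cite{Chazelle00} escapes the sorting lower bound for priority queues by raising the keys of some of its items. It is the central data structure in the minimum spanning tree algorithms of Chazelle~\cite{Chazelle00a} and of Pettie and Ramachandran~\cite{PettieR02}, and it has been redesigned several times~\cite{KaplanZ09,KaplanTZ13,Brodal21}.

These designs share a weakness. They bound the number of corrupted items by a fraction of the items ever inserted, and not by a fraction of the items in the heap. Brodal~\cite{Brodal21} points out that this allows the entire content of a heap to be corrupted. If a heap of fixed size is used for a long time, or if a large heap is emptied, the guarantee eventually disappears. In this paper we show that the weakness can be removed without increasing the asymptotic running time, even if the time bounds are required to hold for every single operation.

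\subsection{Soft heaps}
\label{sec:interface}

An \emph{item} is inserted with a \emph{real key} from a totally ordered universe. Inside the heap it also has a \emph{current key}, which starts out equal to the real key and can be raised but never lowered. The item is \emph{corrupted} if the two keys differ. We use the interface of Kaplan \textit{et al.}~\cite{KaplanKZZ19}, in the form considered in~\cite{Brodal21}. Only the last two operations may change current keys.

\begin{itemize}
\item \MAKEHEAP$()$ returns a new heap without items.
\item \INSERT$(\SH,e)$ adds the item $e$ to $\SH$.
\item \MELD$(\SH_1,\SH_2)$ replaces two heaps by one heap holding the items of both.
\item \FINDMIN$(\SH)$ returns $(e,k)$, where $k$ is the smallest current key in $\SH$ and $e$ is an item with this current key.
\item \EXTRACTMIN$(\SH)$ removes such an item and returns $(e,k,C)$, where $C$ lists the items that became corrupted during the operation.
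\item \DELETE$(\SH,e)$ removes an arbitrary item $e$, given by a pointer, and returns the list $C$ of items that became corrupted during the operation.
\end{itemize}

For a heap we let $n$ be its current number of items, $N$ the number of {\INSERT} operations performed on it, and $d$ the number of {\DELETE} operations performed on it. The counts include the operations on heaps that have been melded into it. An {\EXTRACTMIN} is \emph{not} counted in $d$. Note that $n+d\leq N$. Throughout, $0<\epsilon\leq\frac12$ is the error parameter.

Chazelle~\cite{Chazelle00} achieved at most $\epsilon N$ corrupted items with amortized $O(\lg\frac1\epsilon)$ time for {\INSERT} and amortized $O(1)$ time for the other operations, and proved this trade-off optimal for comparison-based heaps. His main idea is \emph{car-pooling}, where a group of items travels through the structure under one common key. Kaplan and Zwick~\cite{KaplanZ09} obtained the same bounds with binary trees, and Brodal~\cite[Theorem~1]{Brodal21} with sorted sequences. Kaplan, Tarjan and Zwick~\cite{KaplanTZ13} moved the $O(\lg\frac1\epsilon)$ cost from insertions to removals. Thorup \textit{et al.}~\cite{ThorupZZ19} gave faster soft heaps for integer keys.

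The dependence on $N$ is not just an artifact of the analysis. Insert $2^r$ increasing keys into a soft sequence heap, and extract items until its sorted sequence has length two. The second largest item has received a pruned item at each reduction above it, and all witnesses of these items are gone. Hence all but two of the remaining items are corrupted, and their number grows without bound with $r$.

The obvious remedy is to rebuild the heap from the real keys whenever $n<N/2$. This lowers current keys, so the result is not a soft heap in the above sense. An item can be overtaken by larger items in each of many rounds, and the heap forgets this at each rebuilding. If the heap is instead rebuilt from the current keys, the bounds for the individual rounds add up to $\Theta(\epsilon N)$ again.

\subsection{Applications and related structures}

Besides minimum spanning trees, soft heaps have been applied to selection and approximate sorting~\cite{Chazelle00}, and to selection from heaps, row-sorted matrices and $X+Y$~\cite{KaplanKZZ19}. Recently, Berendsohn \textit{et al.}~\cite{BerendsohnGK26} used them to evaluate a sequence of heap operations in linear time, and Berendsohn~\cite{Berendsohn26} used a weighted variant for selection under partial information. Both papers start from the bound $\epsilon N$.

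Guarantees in terms of the current size are known for a weaker requirement, namely that the returned item has approximately the right rank. Dumitrescu~\cite{Dumitrescu16} supports insertion, and deletion of an item from a prescribed one of $1/\epsilon$ quantile groups, in worst-case $O(\lg\frac1\epsilon)$ time, without melding; see also the approximate heaps in~\cite{ThorupZZ19}. A rank guarantee limits the number of items overtaken by \emph{one} extraction. In a soft heap every overtaken item stays corrupted, so the corruption bound limits the number of remaining items overtaken by \emph{any} extraction so far.

\subsection{Results}

Our main contribution is the \emph{strict soft heap}. It is deterministic, accesses keys only through comparisons, and otherwise uses pointers and arithmetic on integer counters.

\begin{theorem}
\label{thm:main}
    A strict soft heap supports {\MAKEHEAP}, {\INSERT}, {\MELD} and {\FINDMIN} in worst-case $O(1)$ time, and {\EXTRACTMIN} and {\DELETE} in worst-case $O(\lg\frac1\epsilon)$ time, using space linear in $n$. After every operation at most $\epsilon(n+d)$ of its items are corrupted. In particular, at most $\epsilon n$ items are corrupted if {\DELETE} is not used.
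\end{theorem}

The hidden constants are independent of $\epsilon$. The list $C$ is returned as a pointer to a linked list, which the user can read before the next operation. Theorem~\ref{thm:main} implies the main theorem of~\cite{Brodal21}, since $n+d\leq N$ and each removal can be charged to the insertion of the removed item. Table~\ref{tab:results} compares the bounds.

The term in $d$ cannot be dropped, since the user may delete precisely the uncorrupted items.

\begin{theorem}
\label{thm:lower}
    Suppose a deterministic comparison-based soft heap always handles $N$ insertions followed by $N$ {\EXTRACTMIN} operations with at most $cN$ comparisons. Then some sequence of operations with $N$ insertions leaves a heap with at least $N/(3\cdot 2^c)-1$ items, all of which are corrupted.
\end{theorem}

If $c$ is independent of $N$, a bound of the form $\epsilon n+\delta d$ therefore requires $\delta\geq 2^{-c}/6$. So $\delta=0$ is impossible, and $\delta=\epsilon$ requires $\lg\frac1\epsilon-O(1)$ comparisons per item, which Theorem~\ref{thm:main} matches up to a constant factor.

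\begin{table}[t]
    \centering
    \small
    \caption{Comparison-based soft heaps. Without {\DELETE} operations $d=0$.}
    \label{tab:results}
    \medskip
    \begin{tabular}{lcccll}
        & Insert & Meld & Extract-min & Time & Corrupted \\
        \hline
        Chazelle~\cite{Chazelle00} & $O(\lg\frac1\epsilon)$ & $O(1)$ & $O(1)$ & amortized & $\epsilon N$ \\
        Kaplan, Zwick~\cite{KaplanZ09} & $O(\lg\frac1\epsilon)$ & $O(1)$ & $O(1)$ & amortized & $\epsilon N$ \\
        Kaplan \textit{et al.}~\cite{KaplanTZ13} & $O(1)$ & $O(1)$ & $O(\lg\frac1\epsilon)$ & amortized & $\epsilon N$ \\
        Brodal~\cite[Theorem 1]{Brodal21} & $O(\lg\frac1\epsilon)$ & $O(1)$ & $O(1)$ & amortized & $\epsilon N$ \\
        \hline
        \textbf{New} (Section~\ref{sec:strict}) & $O(1)$ & $O(1)$ & $O(\lg\frac1\epsilon)$ & worst-case & $\epsilon(n+d)$ \\
        \hline
    \end{tabular}
\end{table}

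\subsection{Structure of paper}

Section~\ref{sec:binomial} explains, on a simplified structure, why the current size can replace the number of insertions. Section~\ref{sec:strict} describes strict soft heaps and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Binomial trees with car-pooling}
\label{sec:binomial}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A binomial tree~\cite{Vuillemin78} of rank zero is a single node. Two trees of rank $r$ are \emph{linked} into a tree of rank $r+1$ by making the root with the larger key a child of the other root. A node of rank $r$ thus has children of ranks $0,\ldots,r-1$ and a subtree with exactly $2^r$ nodes. If a root is discarded, its children become roots of binomial trees and no rank changes. For a node $v$ we let
\[ h(v)=2^{\rank(v)/2}\;. \]

\begin{lemma}
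\label{lem:binomial}
    In a collection of binomial trees with $m$ nodes in total, $\sum_v h(v)\leq 2m$.
\end{lemma}
\begin{proof}
    Let $H_r$ be the sum for one tree of rank $r$. We show $H_r\leq 2^{r+1}-2^{r/2}$ by induction. We have $H_0=1$, and
    $H_{r+1}=2H_r-2^{r/2}+2^{(r+1)/2}\leq 2^{r+2}-3\cdot2^{r/2}+2^{(r+1)/2}\leq 2^{r+2}-2^{(r+1)/2}$,
    since $2\sqrt2\leq 3$.
\end{proof}

Consider the following simplified structure. Each node has a key, a non-empty \emph{pool} of items with this current key, and a weight. An insertion creates a node of rank zero and weight one. A node $v$ is \emph{short} if its weight is less than $\epsilon h(v)/4$. Two roots of equal rank that are not short are linked. Two short roots of equal rank are \emph{pooled}: the root with the smaller key hands its pool and its weight to the other root and is discarded, whereby its children become roots. {\EXTRACTMIN} takes an item from the pool of the smallest root, leaves the weight unchanged, and discards the root if the pool is empty.

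By induction every node has weight at least $\epsilon h(v)/8$, all weights are powers of two, and pooled roots have equal weight. At most $N/2^i$ nodes ever get weight $2^i$, and a node with this weight has $O(i+\lg\frac1\epsilon)$ children. Hence nodes become roots $O(N\lg\frac1\epsilon)$ times, which also bounds the number of linkings and poolings. Only nodes of weight at least two hold corrupted items, and such a node has weight less than $\epsilon h(v)/2$. Since there are at most $n$ nodes, Lemma~\ref{lem:binomial} shows that at most $\epsilon n$ items are corrupted.

The earlier tree-based soft heaps refill a node from its descendants, so a node can keep a high rank and a large pool while its subtree is drained. Here a node is discarded as a whole, and the rank of every surviving node certifies descendants that are still present. Only Lemma~\ref{lem:binomial} is used formally in the following.

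%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strict soft heaps}
\label{sec:strict}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The simplified structure can spend a long time on one operation, has no {\DELETE}, and corrupts items during insertions. We first outline how these problems are solved, then define the representation and the operations, and finish with the analysis. We use the parameters
\[ B=\ceil{6/\epsilon} \qquad\text{and}\qquad K=\max\bigl(2^{18},\ceil{\lg B}\bigr)\;. \]
No attempt is made to optimize constants.

\subsection{Forests and buckets}

\emph{Forests}:
A heap has a single \emph{top} node, and every node owns a forest of binomial trees. When two heaps are melded, the top with the larger key becomes a node of rank zero in the forest of the other top, and takes its own forest along. This is the bootstrapping idea of Brodal and Okasaki~\cite{BrodalO96}. Only the forest of the top is worked on, in steps of constant time. All other forests are frozen in whatever state they are in. The pool of the top serves extractions while the linking and pooling is in progress. When the work is complete, the pool can be replenished from the smallest node in the forest. The main task of the analysis is to show that this pool never runs dry.

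\emph{Buckets}:
A \emph{bucket} is an exact priority queue with fewer than $2B$ items. A node is always created from a bucket with at least $B$ items, and keeps the bucket for its lifetime. The number of nodes is then at most $(n+d)/B$, and it suffices to keep the \emph{average} pool size constant. This leaves room to delete an item from a pool by putting an item from the pool of the top in its place.

We use two known structures for a bucket with $s$ items, both of linear size. The priority queue of Brodal~\cite{Brodal95} supports insertion, melding and finding the minimum in worst-case $O(1)$ time, and deletion of a given item in worst-case $O(\lg(s+2))$ time. The union-find structure of Alstrup \textit{et al.}~\cite{AlstrupTGRZ14} supports creating a set, union and deletion in worst-case $O(1)$ time, and finds the set containing a given item in worst-case $O(\lg(s+2))$ time, where $s$ is the size of that set.

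\emph{Delayed corruptions}:
Internally, keys are also raised during {\INSERT} and {\MELD}. These changes take effect only at the next removal, and until then a stored minimum answers the queries. Corruptions are postponed in a similar spirit by the witnesses in~\cite{Brodal21} and by the lazy insertions in~\cite{KaplanKZZ19}.

\subsection{The representation details}

We assume that all inserted items have distinct real keys, by breaking ties by time of insertion. A node $v$ stores
\begin{itemize}
\item a key $\key(v)$, which never changes;
\item a \emph{pool} $P(v)$, which is a list of $p(v)$ items;
\item a bucket $Q(v)$, together with a number $j(v)$ of postponed units of work on it;
\item its rank, and the list of its children in its binomial tree;
\item a \emph{forest} $F(v)$ of binomial trees with $m(v)$ nodes in total.
\end{itemize}
The children of $v$ are not part of $F(v)$, and neither are the forests owned by the nodes of $F(v)$. The top has rank zero, and every other node belongs to exactly one forest. We maintain \emph{heap order}: the real keys in $P(v)$ are at most $\key(v)$, whereas the children of $v$, the nodes of $F(v)$ and the items of $Q(v)$ have keys larger than $\key(v)$.

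A node $v$ in a forest is \emph{short} if $40K\cdot p(v)<h(v)$, which can be tested in integers by squaring. Its \emph{type} is
\[ \tau(v)=\begin{cases} 2\rank(v) & \text{if $v$ is short,}\\ 2\rank(v)+1 & \text{otherwise.}\end{cases} \]
The roots of $F(v)$ are divided between a \emph{waiting list} $T(v)$, in arbitrary order, and a list $L(v)$ in strictly increasing order of type. A \emph{cursor} splits $L(v)$ into a prefix, the \emph{lower part}, and a suffix, the \emph{upper part}. As in~\cite{Chazelle00}, each node of the upper part has a \emph{suffix-min} pointer to the node of smallest key among itself and its successors. Nodes enter the upper part only at its front, where the pointer is computed with one comparison. The \emph{target} $t(v)$ is the type of the first node of $T(v)$, or zero if $T(v)$ is empty. A node of $L(v)$ is \emph{misplaced} if it is in the lower part with type at least $t(v)$, or in the upper part with type less than $t(v)$. All lists are doubly linked, so they can be concatenated, and split at a given node, in constant time.

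A heap consists of a top node (unless it has no nodes), a \emph{loose bucket} $R$ with fewer than $B$ items, a list $U$ of items, and a pair called the \emph{front}. Every item is in exactly one pool or one bucket, and stores which of the two is the case.

The \emph{inner key} of an item is $\key(v)$ if it is in $P(v)$, and its real key if it is in a bucket. An item is \emph{marked} if its inner key exceeds its real key. Only the last item of a pool can be unmarked. At the end of each {\EXTRACTMIN} and {\DELETE}, the current keys of all items in the heap are, by definition, set to their inner keys. Current keys change at no other time, and they are not stored. The list $U$ holds the items that are marked but not yet corrupted. To \emph{mark} an item means to append it to $U$, unless it has been marked before. The front is a pair $(e,k)$, where $e$ is an item of minimum current key $k$.

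\subsection{Soft heap operations}

We use four helper methods, each taking constant time. A bucket that is \emph{ejected} is set aside until the end of the operation, where it is recycled.

\begin{itemize}
\item \emph{Seal} a bucket $Q$ with at least $B$ items. Let $e$ be its minimum. Create a node $v$ of rank zero with an empty forest, where $\key(v)$ is the real key of $e$, $P(v)=(e)$ and $Q(v)=Q\setminus\{e\}$. The item $e$ is removed from the union-find set at once, but the deletion of its record from the priority queue is postponed. We divide this deletion into $K$ \emph{units} of constant time and set $j(v)=K$. Performing a unit decrements $j(v)$. The priority queue is not used otherwise while $j(v)>0$.

\item \emph{Join} two top nodes. The one with the larger key is appended to the waiting list of the other, which is the resulting top. If only one of them exists, it is the top.

\item \emph{Recycle} a bucket $Q$. If $|Q|\geq B$, seal $Q$ and join the new node with the top. Otherwise meld $Q$ into $R$. If this makes $|R|\geq B$, seal $R$, join the new node with the top, and let $R$ be a new empty bucket. All buckets keep fewer than $2B$ items.

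\item \emph{Dissolve} a node $a$ into a node $b$, where $\key(a)<\key(b)$. Mark the last item of $P(a)$, if any, put $P(a)$ in front of $P(b)$, eject $Q(a)$, and discard $a$.
\end{itemize}

Let $z$ be the top, and write $L$, $T$ and $t$ for $L(z)$, $T(z)$ and $t(z)$. A \emph{step} executes the first of the following cases that applies.

\begin{description}
\item[Work] ($j(z)>0$). Perform a unit on $Q(z)$.
\item[Move] ($L$ has a misplaced node). Since $L$ is sorted, a node next to the cursor is misplaced. Move the cursor past this node.
\end{description}
In the next four cases $T$ is non-empty. Let $x$ be its first node, and let $y$ be the first node of the upper part of $L$. If $\tau(y)=t$, let $\{a,b\}=\{x,y\}$, where $\key(a)<\key(b)$.
\begin{description}
\item[Place] ($y$ does not exist, or $\tau(y)>t$). Move $x$ from $T$ to the front of the upper part.
\item[Link] ($t$ is odd). Remove $x$ from $T$ and $y$ from $L$, link them, and put $a$ first in $T$.
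\item[Help] ($t$ is even and $j(a)>0$). Perform a unit on $Q(a)$.
\item[Pool] ($t$ is even and $j(a)=0$). Remove $x$ from $T$ and $y$ from $L$, and put $b$ first in $T$. Append the children of $a$ and the lists $L(a)$ and $T(a)$ to $T$. Dissolve $a$ into $b$.
\end{description}
In the remaining cases $T$ is empty, and all of $L$ is in the upper part.
\begin{description}
\item[Absorb] ($p(z)<m(z)$). Let $v$ be the node of smallest key in $L$, given by the first suffix-min pointer, and split $L$ into $L'$, $v$, $L''$. Append $L'$ and the children of $v$ to $T(v)$. If $m(z)<m(v)$, also append $L''$ to $T(v)$. Otherwise append $L(v)$ to $T(v)$, and let $L''$ be the new $L(v)$, with an empty lower part. Finally, increase $m(v)$ by $m(z)-1$, set $\rank(v)=0$, dissolve $z$ into $v$, and make $v$ the top.
\item[Finish] ($p(z)=m(z)=0$). Eject $Q(z)$ and discard $z$. The heap now has no nodes.
\end{description}
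If no case applies, the top is \emph{idle}. A step takes constant time, and a bucket is ejected only when it has no postponed work.

The method $\REPAIR(s)$ performs steps as long as $s>0$ and there is a top that is not idle. After a step it decreases $s$ by $K$ if the step ejected a bucket, and by one otherwise. When the loop ends, it recycles all ejected buckets. The operations are as follows.

\begin{itemize}
\item \MAKEHEAP$()$ returns a heap without top and front, where $R$ and $U$ are empty.

\item \FINDMIN$(\SH)$ returns the front.

\item \MELD$(\SH_1,\SH_2)$ keeps the front with the smaller key, concatenates the two $U$ lists, and joins the two tops. It keeps the loose bucket of $\SH_1$, ejects that of $\SH_2$, and calls $\REPAIR(27)$.

\item \INSERT$(\SH,e)$ melds $\SH$ with a new heap without nodes, where $R=\{e\}$ and the front is $e$ with its real key.

\item \DELETE$(\SH,e)$ has two cases. If $e$ is in a bucket, we find the bucket, complete its postponed work, and delete $e$ from it. If $e$ is in a pool, we remove the first item $e'$ from the pool of the top. If $e'\neq e$, we mark $e'$ and let it take the place of $e$; this does not require knowing which pool contains $e$. Whether or not $e'=e$, we then call $\REPAIR(6K)$.

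In both cases we finish as follows. The new front is the first item of the pool of the top or the minimum of $R$, whichever has the smaller inner key, together with that key. We unlink $e$ from $U$ if it is there, return $U$ as $C$, and start a new empty list~$U$.\footnote{The list $U$ is cyclic and threaded through the items, and an item enters such a list at most once. A marked item $e$ is simply unlinked from its cycle, which is either $U$ or a list returned earlier.}

\item \EXTRACTMIN$(\SH)$ takes the front $(e,k)$, removes $e$ by the procedure for {\DELETE}, and returns $(e,k,C)$.
\end{itemize}

\subsection{Analysis}

The time bounds in Theorem~\ref{thm:main} are immediate, since $K=O(\lg\frac1\epsilon)$. All helper methods and steps preserve heap order; for Absorb this holds because $v$ has the smallest key in $F(z)$. An item enters its first pool with its real key, and after that it only moves to pools whose key is at least as large. Thus inner keys and current keys never decrease, and the current key of an item is at most its inner key.

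Items are marked exactly when their inner key first increases. For dissolving this holds because only the last item of a pool can be unmarked. If the item $e'\neq e$ moved by {\DELETE} is unmarked, it was alone in the pool of the top, so it moves to a pool with a larger key. Hence $C$ consists precisely of the newly corrupted items. The front is correct after a removal by heap order, and it stays correct during {\INSERT} and {\MELD}, which change no current key.

All this presumes that the pool of the top is non-empty between operations. Lemmas~\ref{lem:potential}--\ref{lem:operations} prove this. Lemmas~\ref{lem:pool-size} and~\ref{lem:corruptions} then bound the number of corrupted items.

We measure the work owed by a node by a potential, and compare it to a credit given by the size of its pool. The \emph{credit} of a pool of size $p$ is
\[ g(p)=K(5p-\sqrt p-2)\;. \]
We have $g(0)<0$, $g(1)=2K$ and $g(p)\leq 5Kp$. For $p\geq 1$ we have $g(p)\geq 2Kp$ and $g(p)-g(p-1)\leq 5K$. Merging two pools creates credit: for $0\leq p\leq q$ we have $\sqrt{p+q}-\sqrt q\leq\sqrt p/2$, and therefore
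\begin{equation}
\label{eq:gain}
    g(p+q)\geq g(p)+g(q)+K(2+\sqrt p/2)\;.
\end{equation}

For the analysis only, each node $u$ has a number $\debt(u)\geq 0$, which is zero for a top node. It records work that has been done in advance on behalf of the pool of $u$. The \emph{cost} of a list of nodes is the sum of $2\tau(x)+6$ over its nodes $x$. Let $\mu(v)$ be the number of misplaced nodes in $L(v)$. The \emph{potential} and the \emph{balance} of a node $v$ are
\begin{align*}
    \Phi(v) &= j(v)+\mu(v)-t(v)+\cost(T(v))+5|L(v)|+\sum_{u\in F(v)}\bigl(1-\debt(u)\bigr)\;,\\
    \beta(v) &= g(p(v))-\Phi(v)-\debt(v)\;.
\end{align*}
Since the types in $L(v)$ are distinct, changing the target from $t$ to $t'$ increases $\mu(v)$ by at most $|t-t'|$. In particular, \emph{raising the target does not increase $\mu(v)-t(v)$}. Appending nodes to $T(v)$ never lowers the target.

We maintain the following invariants for every node $u$ in a forest:
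\[
\text{(I1)}\ \ 80K\cdot p(u)\geq h(u)\;,\qquad
\text{(I2)}\ \ \debt(u)\leq h(u)/4\;,\qquad
\text{(I3)}\ \ \beta(u)\geq 0\;.
\]

\begin{lemma}
\label{lem:potential}
    Suppose the nodes of $F(v)$ satisfy (I2). Then $\Phi(v)\geq m(v)/2$. If $\beta(v)\geq 0$, then $p(v)\geq1$, $m(v)\leq 10K\cdot p(v)$ and $\debt(v)\leq 5K\cdot p(v)$. If $\beta(v)\geq-5K$, then $m(v)\leq 10K(p(v)+1)$.
\end{lemma}
\begin{proof}
    By (I2) and Lemma~\ref{lem:binomial} the debts in $F(v)$ sum to at most $m(v)/2$. Since $t(v)\leq\cost(T(v))$, we get $\Phi(v)\geq m(v)/2$. The other claims follow from $g(0)<0$ and
    $m(v)/2+\debt(v)+\beta(v)\leq g(p(v))\leq 5K\cdot p(v)$.
\end{proof}

The next lemma shows that the credit created in~\eqref{eq:gain} pays for moving lists of small rank to a waiting list, with $K$ to spare. Let $\lambda(p)=2\lg(80K(p+1))$.

\begin{lemma}
\label{lem:lists}
    Let $X$ be the total cost of at most three lists, each consisting of nodes of distinct types, plus the type of at most one further node. If all these nodes have rank at most $\lambda(p)$, then $X\leq K(1+\sqrt p/2)$.
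\end{lemma}
\begin{proof}
    Write $\lambda=\lambda(p)\geq13$. All types are at most $2\lambda+1$, so
    $X\leq 3(2\lambda+2)(4\lambda+8)+2\lambda+1\leq30\lambda^2$.
    Using $\lg^2y\leq5\sqrt y$ for $y\geq1$, we get
    \[ X\leq 240\lg^2(80K)+240\lg^2(p+1)\leq 240\lg^2(80K)+1200+1200\sqrt p\;. \]
    For $K\geq2^{18}$ this is at most $K+K\sqrt p/2$.
\end{proof}

\begin{lemma}
\label{lem:step}
    Suppose (I1)--(I3) hold and the top has balance at least $-5K$. For every step other than Finish, the debts can be updated such that (I1)--(I3) still hold and the balance of the top increases by at least one, and by at least $K$ for Pool and Absorb. An idle top has balance at least $K$.
\end{lemma}
\begin{proof}
    Let $z$ be the top. Work and Move decrease $j(z)$ and $\mu(z)$ by one, respectively.

    \emph{Place}: Before the step $\mu(z)=0$. Let $t'$ be the new target. With respect to the old target $x$ is not misplaced in its new position, so afterwards $\mu(z)\leq|t-t'|\leq t+t'$. Thus $\Phi(z)$ changes by at most $(t+t')+(t-t')-(2t+6)+5=-1$.

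    \emph{Link}: The node $a$ was not short, and $h(a)$ grows by a factor $\sqrt2$, so (I1) and (I2) still hold for $a$. Its new type is $t+1$ or $t+2$. Hence $\cost(T)$ increases by at most $4$, $\mu(z)-t(z)$ does not increase, and $5|L|$ decreases by $5$.

    \emph{Help}: The step decreases $\Phi(a)$ by one. We increase $\debt(a)$ by one, which leaves $\beta(a)$ unchanged and decreases $\Phi(z)$ by one. Since $a$ is short, Lemma~\ref{lem:potential} gives $\debt(a)\leq5K\cdot p(a)<h(a)/8$.

    \emph{Pool}: All quantities refer to the state before the step. Let $h=h(a)=h(b)$ and $p=\min(p(a),p(b))$. Both nodes are short and satisfy (I1), so
    \begin{equation}
    \label{eq:pooled}
        h\leq 40K\bigl(p(a)+p(b)\bigr)<2h\;.
    \end{equation}
    Thus $b$ gets type $t+1$ and satisfies (I1). Let $X$ be the cost of the children of $a$, plus $\cost(L(a))+t(a)$. By (I1) for $a$ and $b$, we have $\rank(a)\leq\lambda(p)$. By Lemma~\ref{lem:potential} we have $m(a)\leq10K\cdot p(a)<h$, so the nodes of $F(a)$ have rank at most $\rank(a)$. Lemma~\ref{lem:lists} gives $X\leq K(1+\sqrt p/2)$.

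    Removing $y$ from $L$ and replacing $x$ by $b$ in $T$ changes $\Phi(z)$ by at most $-5+2<0$. Removing the term of $a$ from the sum over $F(z)$ adds less than $\debt(a)$. The appended lists and the nodes of $F(a)$ add
    \[ X-t(a)+\cost(T(a))+\sum_{u\in F(a)}\bigl(1-\debt(u)\bigr)\leq X+\Phi(a)\;. \]
    We increase $\debt(b)$ by $X+\Phi(a)+\debt(a)+K$. In total $\Phi(z)$ then decreases by at least~$K$. By~\eqref{eq:gain}, the new balance of $b$ is at least
    \[ \beta(a)+\beta(b)+K(2+\sqrt p/2)-X-K\geq0\;, \]
    which is (I3). The forest $F(b)$ is unchanged, so by Lemma~\ref{lem:potential} and~\eqref{eq:pooled} the new debt of $b$ is at most $5K(p(a)+p(b))<h/4$, which is (I2).

    \emph{Absorb}: Again all quantities refer to the state before the step, and we let $p=\min(p(z),p(v))$. Let $X$ be the cost of the three lists appended to $T(v)$, plus $t(v)$ if $m(z)\geq m(v)$. Lemma~\ref{lem:potential} gives $m(w)\leq2^{\lambda(p(w))}$ for both $w=z$ and $w=v$. As $v\in F(z)$, we have $\rank(v)\leq\lambda(p(z))$, and by (I1) also $\rank(v)\leq\lambda(p(v))$. Hence the nodes of $L'$ and the children of $v$ have rank at most $\lambda(p)$. The other nodes contributing to $X$ belong to a forest with $\min(m(z),m(v))\leq2^{\lambda(p)}$ nodes, so they too have rank at most $\lambda(p)$. Lemma~\ref{lem:lists} gives $X\leq K(1+\sqrt p/2)$.

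    If $m(z)<m(v)$, then $L(v)$ and its cursor are kept, and $\mu(v)-t(v)$ does not increase. Otherwise the new $L(v)$ has an empty lower part, so the new value of $\mu(v)-t(v)$ is at most zero. This is an increase of at most $t(v)$, which is included in $X$. In both cases the new $L(v)$ has at most $|L(z)|+|L(v)|$ nodes, and the new forest consists of the nodes of $F(v)$ and $F(z)\setminus\{v\}$. Since $\Phi(z)=5|L(z)|+\sum_{u\in F(z)}(1-\debt(u))$, the new potential of $v$ is at most
    \[ \Phi(z)+\Phi(v)+\debt(v)+X\;. \]
    We reset the debt of $v$ to zero. By~\eqref{eq:gain} and (I3), the balance of the new top is at least
    $\beta(z)+\beta(v)+K(2+\sqrt p/2)-X\geq\beta(z)+K$.

    In each case, all nodes other than those discussed keep their rank, pool, debt and potential.

    Finally, an idle top has $j(z)=\mu(z)=0$, an empty waiting list, and $p(z)\geq\max(1,m(z))$. Then $\Phi(z)\leq6m(z)$ and $\beta(z)\geq(2K-6)\,p(z)\geq K$.
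\end{proof}

\begin{lemma}
\label{lem:operations}
    Between operations (I1)--(I3) hold, the top has non-negative balance, and all pools are non-empty.
\end{lemma}
\begin{proof}
    The last claim follows from the others by Lemma~\ref{lem:potential}. We prove the others by induction on the number of operations.

    A newly sealed node has balance $g(1)-K=K$. Consider a join of two nodes with non-negative balance. The node with the larger key has rank zero, debt zero and a non-empty pool, so it satisfies (I1)--(I3) and has type one. The potential of the other node increases by at most $8+1=9$. Consequently, if the top has balance at least $9i$, where $i\leq6$, or if there is no top, then recycling at most $i$ buckets preserves the invariants and leaves the top, if any, with non-negative balance.

    In {\MELD}, and thus in {\INSERT}, the top has balance at least $-9$ after the first join. By Lemma~\ref{lem:step} it has balance at least $18$ when the loop of $\REPAIR(27)$ ends. The loop ejects at most one bucket, so at most two buckets are recycled.

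    Removing an item from a bucket can only decrease $j(v)$ for one node $v$, which increases $\beta(v)$ and affects no other balance. Removing an item from a pool changes the size of no pool except that of the top, whose balance remains at least $-5K$. By Lemma~\ref{lem:step}, the loop of $\REPAIR(6K)$ ends either without a top or with a top of balance at least $K\geq54$. It ejects at most six buckets.
\end{proof}

Since the pools are non-empty there are at most $n$ nodes, and the space is linear in $n$. It remains to show that the pools are not too large. A pool grows either by a Pool step, where its size is limited by the rank, or by an Absorb step, where its size is limited by the forest. Since $m(v)$ can decrease in Pool steps, we measure a forest by
\[ W(v)=\sum_{u\in F(v)}\min\bigl(p(u),h(u)\bigr)\;. \]
Each term is at least one by (I1), and $W(v)\leq2m(v)$ by Lemma~\ref{lem:binomial}.

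\begin{lemma}
\label{lem:pool-size}
    Every node $v$ satisfies $p(v)\leq\max\bigl(h(v),\,2W(v)+1\bigr)$.
\end{lemma}
\begin{proof}
    The bound holds for a newly sealed node. Joins and Link steps change no pool and cannot decrease any $h$ or $W$. The removal of an item only shrinks the pool of the top, which contributes to no $W$.

    In a Pool step, \eqref{eq:pooled} gives $p(a)+p(b)<h(b)$, so the bound holds for $b$. For the same reason the new term of $b$ in $W(z)$ is the sum of the old terms of $a$ and $b$, so $W(z)$ does not decrease.

    Before an Absorb step we have $p(z)\leq m(z)-1$. Afterwards the pool of $v$ has size $p(z)+p(v)$, and its forest has measure $W'\geq m(z)-1+W(v)$. If $p(v)\leq2W(v)+1$, then
    \[ p(z)+p(v)\leq m(z)-1+2W(v)+1\leq 2W'+1\;. \]
    Otherwise $p(v)\leq h(v)\leq2^{\rank(v)}\leq m(z)$, and $p(z)+p(v)\leq2(m(z)-1)+1\leq2W'+1$.
\end{proof}

\begin{lemma}
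\label{lem:corruptions}
    After every operation at most $\epsilon(n+d)$ items are corrupted.
\end{lemma}
\begin{proof}
    Let $\nu$ be the number of nodes in the heap. The nodes form a collection of binomial trees, and the forests are disjoint. Every corrupted item is in a pool, so by Lemmas~\ref{lem:pool-size} and~\ref{lem:binomial} the number of corrupted items is at most
    \[ \sum_v p(v)\leq\sum_v\bigl(h(v)+2W(v)\bigr)\leq 2\nu+4\sum_v m(v)\leq6\nu\;. \]

    When a node $v$ is created, $Q(v)$ has at least $B-1$ items. While $v$ exists, {\EXTRACTMIN} never removes one of them: their current keys exceed $\key(v)$, whereas the non-empty pool $P(v)$ contains an item with current key at most $\key(v)$. So items leave $Q(v)$ only by {\DELETE} operations. If $d_v$ is the number of these, then $p(v)+|Q(v)|+d_v\geq B$. Summing over the nodes gives $B\nu\leq n+d$, and $6\nu\leq6(n+d)/B\leq\epsilon(n+d)$.
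\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph*{Remarks}

The bound also holds for every upper part of the heap. If $n_x$ items have current key at least $x$, then at most $\epsilon(n_x+d)$ of them are corrupted. Immediately after a removal this follows by restricting the proof of Lemma~\ref{lem:corruptions} to the nodes of key at least $x$, a set that contains the children and the forest of each of its members. The inequality is preserved by {\INSERT} and {\MELD}.

The list $C$ can be long, since it collects the items marked during earlier insertions and melds. A single operation marks at most seven items, one for each ejecting step and one for the replacement in {\DELETE}. With Chazelle's original interface, where any operation may corrupt items, the inner keys can serve as current keys, and each operation then corrupts $O(1)$ items.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
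\section{A lower bound for arbitrary deletions}
\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

That a fast soft heap must corrupt many items is due to Chazelle~\cite{Chazelle00}. We give a short counting argument for this fact, and combine it with the irrevocability of corruptions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
    Insert $N$ items with distinct keys and perform $N$ {\EXTRACTMIN} operations. Let $q$ be the largest number of corrupted items between two operations, over all $N!$ orders of the keys. When an item $e$ is about to be extracted, every item in the heap has current key at least the real key of $e$. All items with a smaller real key are therefore corrupted, and $e$ is among the $q+1$ items of smallest real key.

    The outcomes of the comparisons determine the order of extraction, so at most $2^{cN}$ orders of extraction occur. The order of the real keys can be reconstructed from the order of extraction and the position of each extracted item among the items then in the heap. Hence
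    \[ 2^{cN}(q+1)^N\geq N!\geq(N/3)^N\;, \]
    i.e.\ $q\geq N/(3\cdot2^c)-1$.

    Stop an execution at a point where $q$ items are corrupted, and {\DELETE} all other items. Since current keys are never lowered, the $q$ remaining items are all corrupted.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{center}
\begin{tabular}{cl}
    Symbol & Meaning \\
    \hline
    $n$, $N$, $d$ & number of items, of insertions, and of {\DELETE} operations \\
    $B$ & bucket threshold, $\ceil{6/\epsilon}$ \\
    $K$ & number of units in a postponed deletion, $\Theta(\lg\frac1\epsilon)$ \\
    $z$, $R$, $U$ & top node, loose bucket, marked items not yet reported \\
    $P(v)$, $p(v)$ & pool of $v$ and its size \\
    $Q(v)$, $j(v)$ & bucket of $v$ and its postponed units \\
    $F(v)$, $m(v)$ & forest of $v$ and its number of nodes \\
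    $L(v)$, $T(v)$ & sorted roots and waiting roots of $F(v)$ \\
    $h(v)$, $\tau(v)$ & $2^{\rank(v)/2}$ and the type of $v$ \\
    $t(v)$, $\mu(v)$ & target and number of misplaced nodes \\
    $g(p)$ & credit of a pool of size $p$ \\
    $\Phi(v)$, $\beta(v)$ & potential and balance of $v$ \\
    $\lambda(p)$ & rank bound, $2\lg(80K(p+1))$ \\
    $W(v)$ & $\sum_{u\in F(v)}\min(p(u),h(u))$ \\
    \hline
\end{tabular}
\end{center}

\end{document}
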